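\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wc}{\mathcal{W}^{\psi e}}
\newcommand{\Hc}{\mathsf{H}}
\newcommand{\Sl}{\mathcal{S}_\lambda}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
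\DeclareMathOperator{\vol}{vol}

\title[Weyl remainder without logarithm]{Weyl Remainder without Logarithm on Asymptotically Euclidean Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For positive elliptic SG-classical operators of order $(m,m)$ in dimension $d$, Coriasco and Doll proved a Weyl law with remainder $O(\lambda^{(d-1)/m}\log\lambda)$. We remove the logarithm under an escape condition on the corner symbol, which holds for the weighted Laplacian of every asymptotically Euclidean metric. For Euclidean ends, and under assumptions on the flows in the two boundary faces, we prove a four term formula with remainder $o(\lambda^{(d-1)/m})$. Examples show that the new remainder is optimal and that the logarithm cannot be removed for all operators. For $(1+|x|^2)(1-\Delta)$ on $\RR^d$, $d\ge2$, the remainder is $o(\lambda^{(d-1)/2})$.
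\end{abstract}

\maketitle

\section{Introduction}
Let $(X,g)$ be an asymptotically Euclidean manifold of dimension $d$. Thus $X$ is compact, with boundary $Y$ and boundary defining function $\rho$, and $g=\rho^{-4}d\rho^2+\rho^{-2}g_\partial$ near $Y$, where the smooth tensor $g_\partial$ restricts to a metric on $Y$. Throughout, $P$ is a scalar, self-adjoint, positive, elliptic SG-classical operator of order $(m,m)$ on $X$, with $m>0$. We write $\lambda_1\le\lambda_2\le\dots$ for its eigenvalues and study the remainder in the asymptotics of
\[
N(\lambda)=\#\{j\colon\lambda_j<\lambda\}.
\]

On a closed manifold, H\"ormander~\cite{Ho68} obtained the remainder $O(\lambda^{(d-1)/m})$. Duistermaat and Guillemin~\cite{DuGu75} improved it to $o(\lambda^{(d-1)/m})$, with a second term, when the periodic orbits form a null set. For SG-operators, the leading term is due to Maniccia and Panarese~\cite{MaPa02}, and the second term in order $(m,m)$ to Battisti and Coriasco~\cite{BaCo11}. Unequal orders were treated by Coriasco and Maniccia~\cite{CoMa13}. The best result known to us in order $(m,m)$ is the formula
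\begin{equation}\label{eq:CD}
N(\lambda)=\gamma_2\lambda^{\frac dm}\log\lambda+\gamma_1\lambda^{\frac dm}+O(\lambda^{\frac{d-1}m}\log\lambda)
\end{equation}
of Coriasco and Doll~\cite{CoDo21}. They also found a third term, with remainder $o(\lambda^{(d-1)/m}\log\lambda)$, if the periodic orbits of the flow in the corner of the compactified phase space form a null set. This hypothesis fails for the basic example $\ang x\ang D$, and for every operator when $d=2$ (see Appendix~\ref{app}).

Both remainders exceed their analogues on closed manifolds by a factor $\log\lambda$, and our aim is to remove it. We compare $N$ with
\[
N_0(\lambda)=\gamma_2\lambda^{\frac dm}\log\lambda+\gamma_1\lambda^{\frac dm}+\gamma_0\lambda^{\frac{d-1}m}\log\lambda+\gamma_{-1}\lambda^{\frac{d-1}m},
\]
the first four terms in the expansion of $(2\pi)^{-d}\vol\{q<\lambda\}$, where $q$ is the Weyl symbol of $P$ (Lemma~\ref{lem:vol}). The coefficients $\gamma_2,\gamma_1,\gamma_0$ are those of the smoothed counting function, as in \cite{CoDo21}.

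The boundary of the compactified phase space consists of two open faces $\W^\psi$, $\W^e$ and the corner $\Wc$, which carry the components $p_\psi,p_e,p_{\psi e}$ of the principal symbol. Put $s=-\log\rho$, write covectors near $Y$ as $\sigma\,ds+\eta\,dy$, and let $\zeta=(\sigma,\eta)$ and $|\zeta|^2=\sigma^2+|\eta|^2_{g_\partial}$. On $\RR^d$ we have $\sigma=x\cdot\xi$, $|\eta|=|x\wedge\xi|$ and $|\zeta|=|x||\xi|$. Then $p_0=p_{\psi e}^{1/m}$ is a function on $T^*(\RR\times Y)\setminus0$, independent of $s$ and homogeneous of degree one in $\zeta$. Its Hamiltonian vector field induces a vector field $\Hc$ on $\Wc=\{(y,\zeta)\colon|\zeta|=1\}$, and it moves $s$ with the \emph{radial speed}
\[
a=\partial_\sigma p_0\in C^\infty(\Wc).
\]
Our \emph{escape condition} asks for real functions $u,v\in C^\infty(\Wc)$ such that
\begin{equation}\tag{E}\label{E}
\Hc v=0,\qquad v\,(a+\Hc u)\ge v^2,\qquad \log|v|\in L^1(\Wc).
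\end{equation}

\begin{theorem}\label{thm:main}
If the corner symbol of $P$ satisfies \eqref{E}, then
\begin{equation}\label{eq:main}
N(\lambda)=N_0(\lambda)+O(\lambda^{\frac{d-1}m}).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Formula \eqref{eq:main} holds in each of the following cases.
\begin{enumerate}[(i)]
\item $p_0=w_0(y)|\zeta|$. This includes $P=w(1-\Delta_g)w$, for every asymptotically Euclidean metric $g$ and every weight $w$ such that $\rho w$ is smooth and positive on $X$.
\item $d=1$.
\item $d=2$ and $\log|\bar a|\in L^1(\Wc)$, where $\bar a$ is the time average of $a$ along $\Hc$. This includes every real analytic $p_0$.
\end{enumerate}
\end{corollary}

In (i) nothing is assumed about the geodesics of $g$ or of $g_\partial$. For an arbitrary corner symbol, almost every perturbation in one fixed direction removes nearly all of the logarithm.

\begin{theorem}\label{thm:ae}
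Let $p_0$ be any positive corner symbol of order $(1,1)$. For almost every $\ep\in\RR$ such that $p_0+\ep\sigma>0$, every $P$ with corner symbol $(p_0+\ep\sigma)^m$ satisfies
\[
N(\lambda)=N_0(\lambda)+O(\lambda^{\frac{d-1}m}\log\log\lambda).
\]
If $d\le2$, the factor $\log\log\lambda$ can be omitted.
\end{theorem}

To identify the fourth term, let $p_0=|\zeta|$ and $v=\sigma/|\zeta|$. The symbols $p_\psi^{1/m}$ and $p_e^{1/m}$ generate flows on $\W^\psi$ and $\W^e$. Call a point of these faces \emph{scattering} if, as $t\to\pm\infty$, its orbit tends to the corner and $v$ tends to limits $v_\pm\ne0$. The functions $v_\pm$ are smooth on the open set of scattering points (Lemma~\ref{lem:scat}), and we regard them as homogeneous of degree zero on the symplectic cones over the faces. The \emph{non-resonance condition} is that, at almost every scattering point,
\begin{equation}\tag{N}\label{N}
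\{v_+,v_-\}\ne0\quad\text{or}\quad dv_+\wedge dv_-=0.
\end{equation}

\begin{theorem}\label{thm:four}
Let $d\ge2$ and $p_0=|\zeta|$, and let the geodesic flow of $(Y,g_\partial)$ be periodic, as it is for Euclidean ends. If the periodic orbits in $\W^\psi$ and $\W^e$ form a null set and \eqref{N} holds, then
\[
N(\lambda)=N_0(\lambda)+o(\lambda^{\frac{d-1}m}).
\]
\end{theorem}

\begin{remark}\label{rem:N}
The covectors $dv_\pm$ annihilate the radial and the Hamiltonian vector field, so they live on a symplectic space of dimension $2d-2$. Hence \eqref{N} is automatic when $d=2$. It also holds on $\RR^d$ if the principal symbol is rotation invariant, since $|x\wedge\xi|$ is then conserved and $v_+^2=v_-^2$.
\end{remark}

The next result shows that the hypotheses cannot simply be dropped.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$. On $\RR^d$ there are rotation invariant operators of order $(2,2)$ with the following properties.
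\begin{enumerate}[(i)]
\item One has $p_0=|\zeta|$, and its remainder $N-N_0$ is not $o(\lambda^{(d-1)/2})$.
\item For each $\beta\in(1,\infty]$, one satisfies
\[
\limsup_{\lambda\to\infty}\frac{|N(\lambda)-N_0(\lambda)|}{\lambda^{(d-1)/2}(\log\lambda)^{1-1/\beta}}>0.
\]
If $\beta<\infty$, it satisfies \eqref{E} with $L^1$ replaced by $L^\alpha$, for every $\alpha<1/\beta$.
\end{enumerate}
\end{theorem}

Thus the remainder in \eqref{eq:main} is optimal, the exponent of integrability in \eqref{E} cannot be lowered, and the logarithm in \eqref{eq:CD} is needed for some operators. We have not decided whether \eqref{N} for $d\ge3$, the periodicity assumption on $Y$, or the factor $\log\log\lambda$ for $d\ge3$ can be removed.

Our last result concerns the model operator of \cite{CoDo21}. Here $\gamma$ is Euler's constant and $\Psi$ is the digamma function.

\begin{theorem}\label{thm:model}
For $\ang x\ang D$ on $\RR^d$, $d\ge2$,
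\[
N(\lambda)=\frac{\vol(\mathbb S^{d-1})^2}{d\,(2\pi)^d}\,\lambda^d\Big(\log\lambda-\Psi\big(\tfrac d2\big)-\gamma-\frac1d\Big)+o(\lambda^{d-1}).
\]
For $d=1$ this holds with remainder $O(1)$. The counting function of $(1+|x|^2)(1-\Delta)$ obeys the same formulae with $\lambda^{1/2}$ in place of $\lambda$.
\end{theorem}

The logarithm in \eqref{eq:CD} is the volume of the energy surface, which is a tube of length about $\log\lambda$ with two caps. Under \eqref{E}, all orbits outside a set of bounded volume run along the tube, in one time direction, for a time comparable to $\log\lambda$. This gives Theorem~\ref{thm:main}. For Theorem~\ref{thm:four} we follow the orbits through many reflections at the caps, and show that a shear of constant sign prevents them from closing up.

That the remainder is governed by the reciprocal of the return time is a classical principle \cite{DuGu75,SaVa97}. Logarithmic times were used on closed manifolds by B\'erard~\cite{Be77}, Volovoy~\cite{Vo90}, and Canzani and Galkowski~\cite{CaGa23}. The logarithmic gain on product manifolds in \cite{CaGa23} is the closest relative of Theorem~\ref{thm:main}, and Proposition~\ref{prop:return} is an estimate of the same kind as theirs. From Ivrii's method (see \cite{Iv16}) we borrow two ideas: isolating the singularity of the wave trace at $t=0$ by propagation, and choosing the time direction in which an orbit escapes. Scattering maps for cylindrical ends appear in the work of Christiansen and Uribe~\cite{ChUr21}.

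Section~\ref{sec:sg} collects what we need from the calculus and describes the energy surfaces. Section~\ref{sec:wt} treats the wave trace for short times, and Section~\ref{sec:ret} bounds the remainder by return times. Theorems~\ref{thm:main}, \ref{thm:ae} and \ref{thm:four} are proved in Section~\ref{sec:proofs}, and Theorems~\ref{thm:model} and \ref{thm:sharp} in Section~\ref{sec:ex}. The appendix analyses the corner flow in dimension two.

\section{SG-Calculus on \texorpdfstring{$X$}{X}}\label{sec:sg}

\subsection{Symbols and operators}
We refer to \cite{Cordes,Me94,Sc87} for the calculus. Let $Z=T^*X^\circ$, with symplectic volume $dz$ and double compactification $\overline Z$, and put $\Lambda=\rho^{-1}\ang\xi$. Fix a b-metric on $Z$ that is equivalent to $\ang x^{-2}dx^2+\ang\xi^{-2}d\xi^2$ in SG-charts. It has bounded geometry. All distances, balls and $C^k$-norms $\|\cdot\|_k$ refer to it. The symbols of order $(k,k)$ form the space $S^k=\Lambda^kC_b^\infty(Z)$, and the classical ones form $\Lambda^kC^\infty(\overline Z)$. The corresponding operators, acting on half-densities, form $\Psi^k$.

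We quantize by $\Op(b)=\sum\chi_ib^w\chi_i$, using Weyl quantization in a finite SG-atlas and a partition $\sum\chi_i^2=1$. On $\RR^d$ we take $\Op(b)=b^w$. Then $\Op(1)=I$, real symbols give symmetric operators, and $\Op(S^k)=\Psi^k$ modulo $\Psi^{-\infty}$. We use the following standard facts.
\begin{enumerate}[(1)]
\item Operators in $\Psi^0$ are bounded, and those in $\Psi^{-k}$, $k>d$, are of trace class. The norms are controlled by finitely many seminorms, and $\Tr\Op(b)=(2\pi)^{-d}\int b\,dz$.
\item For $b\in S^k$, $b'\in S^l$ and $n\ge2$,
\begin{equation}\label{eq:comp}
\Op(b)\Op(b')=\Op\Big(bb'+\frac1{2i}\{b,b'\}+\sum_{2\le j<n}c_j(b,b')\Big)\mod\Psi^{k+l-n}.
\end{equation}
Here $\{b,b'\}=H_bb'$, the $c_j\colon S^k\times S^l\to S^{k+l-j}$ are bidifferential operators, and the remainder is a continuous bilinear map.
\item The complex powers of $P$ are SG-operators, whose symbols are computed from the parametrix of the resolvent \cite{Sc88,MaScSe06}.
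\end{enumerate}
Write $P=\Op(q)$ modulo $\Psi^{-\infty}$, with $q>0$ classical. Since $\{q,(q-\nu)^{-1}\}=0$, the parametrix has no first correction term. So (3) gives $P^{1/m}-\Op(q^{1/m})\in\Psi^{-1}$. Replacing $P$ by $P^{1/m}$, we assume until the end of Section~\ref{sec:proofs} that $m=1$ and
\[
P-\Op(p)\in\Psi^{-1},\qquad p\in\Lambda C^\infty(\overline Z),\qquad p\asymp\Lambda.
\]
We put $U(t)=e^{-itP}$. The parameter $\lambda$ is always large, and $L=\log\lambda$.

Let $\Sl$ consist of the smooth functions supported in $\{C^{-1}\lambda\le p\le C\lambda\}$, for a fixed $C$. The seminorms of $b'\in\Sl$ in $S^l$ are $O(\lambda^{-l}\|b'\|_K)$ for every real $l$. Hence, for $b\in S^k$ and $\ep>0$, the remainder in \eqref{eq:comp} has
\begin{equation}\label{eq:rem}
\text{norm }O(\lambda^{k-n}\|b'\|_K)\quad\text{and trace norm }O(\lambda^{k-n+d+\ep}\|b'\|_K)
\end{equation}
for some $K$, with constants bounded by a seminorm of $b$. The same holds with the factors in the opposite order. This is the only way in which we handle symbols depending on $\lambda$.

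\subsection{Energy surfaces}
Let $\Phi^t$ be the flow of $H_p$. This vector field has bounded derivatives of all orders, so $\|d\Phi^t\|\le e^{C|t|}$. For large $p$ we have $|dp|\asymp p$ and $|H_p|\asymp1$. The surface $\Sigma_\lambda=\{p=\lambda\}$ carries the invariant measure $\mu_\lambda=\lambda^{1-d}\,dz/dp$.

\begin{lemma}\label{lem:vol}
The function $V(\lambda)=(2\pi)^{-d}\vol\{p<\lambda\}$ has an expansion in the terms $\lambda^{d-k}\log\lambda$ and $\lambda^{d-k}$, $k=0,1,\dots$, which may be differentiated. In particular, $V=N_0+O(\lambda^{d-2}L)$.
\end{lemma}
\begin{proof}
The field $\xi\cdot\partial_\xi$ has divergence $d$. By Stokes' theorem,
\[
V(\lambda)=\frac{\lambda^d}{d\,(2\pi)^d}\int_{\Sigma_\lambda}\frac{\xi\cdot\partial_\xi p}{p}\,d\mu_\lambda,
\]
and the integrand is smooth on $\overline Z$. Now $1/p$ is a product of defining functions of the two faces, and $p^{-d}dz$ is a smooth b-density. So the integral is a smooth function of $1/\lambda$ plus a term $\int F(x,1/(\lambda x))\,dx/x$ with $F\in C_c^\infty([0,\infty)^2)$. The expansion of the latter is the simplest case of the push-forward theorem \cite{Me92}.
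\end{proof}

On $\Sigma_\lambda$ we have $\log\ang\xi=L-s+O(1)$. We call
\[
r=\min(s,L-s)
\]
the \emph{depth}. For a large constant $r_0$, the set $\{r\le r_0\}$ has bounded measure. On $\{r\ge r_0\}$ we use the coordinates $s$ and $\omega=(y,\zeta/|\zeta|)\in\Wc$. Since $p$ is classical, the flow and the measure there satisfy
\begin{equation}\label{eq:flow}
\dot s=a(\omega)+O(e^{-r}),\qquad\dot\omega=\Hc(\omega)+O(e^{-r}),\qquad d\mu_\lambda\asymp ds\,d\omega.
\end{equation}
In particular, $\mu_\lambda(\Sigma_\lambda)\asymp L$.

\subsection{Propagation}
Let $I\ni0$ be an interval and $M\ge2$. The segment $\Phi^Iz$ is \emph{$M$-tame} if $|I|\le M$ and $\|d\Phi^{t-t'}(\Phi^{t'}z)\|\le M$ for all $t,t'\in I$.

\begin{lemma}\label{lem:tame}
Along an $M$-tame segment $\Phi^Iz$, the derivatives of order $k$ of the maps $\Phi^{t-t'}$ are $O(M^{C_k})$. If $M$ is large and $\dist(z,z')\le10M^{-4}$, then $\Phi^Iz'$ is $CM$-tame and $\dist(\Phi^tz,\Phi^tz')\le CM\dist(z,z')$ on $I$.
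\end{lemma}
\begin{proof}
The $k$-th variation solves the linearized equation, with a source that is polynomial in the lower variations. The first claim follows by induction and variation of constants.

In normal coordinates along the segment, a nearby orbit solves $\dot x=A(t)x+O(|x|^2)$. Hence $|x(t)|\le M|x(0)|+CM\int_I|x|^2$, and a continuity argument gives $|x(t)|\le2M|x(0)|$. The linearized equation along this orbit differs from the original one by $O(M^{-3})$. By Gronwall's inequality, its fundamental solution is bounded by $Me^{C/M}$.
\end{proof}

\begin{lemma}\label{lem:egorov}
For each $n$ there is $K$ with the following property. Let $b\in\Sl$, and suppose that the segments between times $0$ and $t$ issuing from $\supp b$ are $M$-tame. Then
\[
U(t)\Op(b)U(-t)=\Op(b_t)+O(\lambda^{-n}M^K\|b\|_K)
\]
in trace norm, where $\supp b_t\subset\Phi^t(\supp b)$. For each $k$ there is $K_k$ such that $\|b_t-b\circ\Phi^{-t}\|_k=O(\lambda^{-1}M^{K_k}\|b\|_{K_k})$.
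\end{lemma}
\begin{proof}
By \eqref{eq:comp} and \eqref{eq:rem}, $i[P,\Op(b)]=\Op(H_pb+\mathcal Db)+O(\lambda^{-n}\|b\|_K)$ in trace norm, where $\mathcal D$ is a differential operator with coefficients in $S^{-1}$. Define
\[
b_{t,0}=b\circ\Phi^{-t},\qquad b_{t,j}=-\int_0^t(\mathcal Db_{t',j-1})\circ\Phi^{t'-t}\,dt'.
\]
These symbols have the stated support. By Lemma~\ref{lem:tame}, each norm of $b_{t,j}$ is bounded by $\lambda^{-j}$ times a power of $M$ and a norm of $b$. The sum $b_t=\sum_{j\le l}b_{t,j}$ satisfies $(\partial_t+H_p+\mathcal D)b_t=\mathcal Db_{t,l}$. Take $l=n+d$ and integrate the derivative of $U(-t)\Op(b_t)U(t)$.
\end{proof}

\section{Wave Trace}\label{sec:wt}
For $b\in\Sl$ we compare
\[
w_b(t)=\Tr\big(U(t)\Op(b)\big)\quad\text{with}\quad w_b^0(t)=(2\pi)^{-d}\int e^{-itp}\,b\,dz.
\]
Since $|dp|\asymp p$, integration by parts gives, for every $n$,
\begin{equation}\label{eq:w0}
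|w_b^0(t)|\le C_n\lambda^{d+1}(\lambda|t|)^{-n}\|b\|_n.
\end{equation}

\begin{proposition}\label{prop:short}
There is $t_0>0$ such that, for every $\ep>0$ and some $K$,
\[
\int_{-t_0}^{t_0}|w_b(t)-w_b^0(t)|\,\frac{dt}{|t|}\le C\lambda^{d-2+\ep}\|b\|_K,\qquad b\in\Sl.
\]
\end{proposition}
\begin{proof}
First let $|t|\le\lambda^{-1+\kappa}$, and put $b^t=e^{-itp}\,b\circ\Phi^{-t/2}$. Then $-i\partial_tb^t+pb^t+\frac1{2i}H_pb^t=0$. By \eqref{eq:rem} with $n=2$, the operator $(-i\partial_t+P)\Op(b^t)$ has trace norm $O(\lambda^{d-1+\ep/2}\|b^t\|_{K_0})$, where $K_0$ does not depend on $\kappa$. Moreover $\|b^t\|_{K_0}\le C\lambda^{K_0\kappa}\|b\|_{K_0}$ and $\Tr\Op(b^t)=w_b^0(t)$. Duhamel's formula gives
\[
|w_b(t)-w_b^0(t)|\le C|t|\lambda^{d-1+\ep/2+K_0\kappa}\|b\|_{K_0}.
\]
If $(K_0+1)\kappa\le\ep/2$, these times contribute as claimed.

Now let $\lambda^{-1+\kappa}\le|t|\le t_0$. By \eqref{eq:w0}, it suffices to show that $w_b(t)=O(\lambda^{-n}\|b\|_K)$ for every $n$, with $K$ depending on $n$. Using a partition of unity with $O(L)$ elements, we may assume that $b$ is supported in a ball of small fixed radius. As $|H_p|\asymp1$, a flow box provides a real $f\in\Sl$, with bounded derivatives, such that $H_pf=1$ on the concentric ball of triple radius. For small $t_0$ we then have $f\circ\Phi^t-f=t$ near $\supp b$.

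With $F=\Op(f)$ and $B=\Op(b)$, cyclicity of the trace gives
\[
\Tr\big(U(t)\,(U(-t)FU(t)-F)\,B\big)=\Tr\big(U(t)[B,F]\big).
\]
Apply Lemma~\ref{lem:egorov} on the left and \eqref{eq:comp} on both sides. The result is
\[
t\,w_b(t)=\lambda^{-1}w_{b'}(t)+O(\lambda^{-n}\|b\|_K).
\]
Here $b'$ depends on $t$ and $\lambda$, is supported in $\supp b$, and has each of its norms bounded by a norm of $b$. Every iteration of this identity gains a factor $(\lambda|t|)^{-1}\le\lambda^{-\kappa}$, which proves the claim.
\end{proof}

We fix $t_0$ so small that, in addition, $\dist(\Phi^tz,z)\ge c>0$ for $t_0/2\le|t|\le t_0$ and large $p(z)$. Choose a real, even Schwartz function $\chi$ with $\supp\hat\chi\subset(-t_0,t_0)$ and $\hat\chi=1$ on $[-t_0/2,t_0/2]$. Put
\[
\Theta(\nu)=\int_{-\infty}^\nu\chi,\qquad F=\mathbf 1_{(0,\infty)}-\Theta.
\]
Then $F$ is bounded and rapidly decreasing. There is a Schwartz function $\phi\ge|F|$ with $\supp\hat\phi\subset(-t_0,t_0)$ and $\phi\ge1$ on $[0,1]$. Indeed, take $\phi_0\ge\mathbf 1_{[0,1]}$ with such a Fourier transform, and add up its integer translates with rapidly decreasing positive weights.

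\begin{proposition}\label{prop:smooth}
We have $\Tr\Theta(\lambda-P)=N_0(\lambda)+O(1+\lambda^{d-3/2})$. For every bounded, rapidly decreasing function $G$,
\begin{equation}\label{eq:local}
\sum_j|G(\lambda-\lambda_j)|=O(\lambda^{d-1}L).
\end{equation}
\end{proposition}
\begin{proof}
Take a dyadic partition of unity $1=\sum b_k$, with $p\asymp2^k$ on $\supp b_k$. Since $w_{b_k}(0)=w_{b_k}^0(0)$,
\begin{multline*}
\Tr\big(\Theta(\lambda-P)\Op(b_k)\big)-(2\pi)^{-d}\int\Theta(\lambda-p)\,b_k\,dz\\
=\frac1{2\pi}\int e^{it\lambda}\hat\chi(t)\big(w_{b_k}(t)-w_{b_k}^0(t)\big)\frac{dt}{it}.
\end{multline*}
By Proposition~\ref{prop:short}, this is $O(2^{k(d-2+\ep)})$ uniformly in $\lambda$. For small $\ep$, the sum over $2^k\le\lambda^{1+\ep}$ is $O(1+\lambda^{d-3/2})$. The other terms are negligible, because $P^{-n}\Op(b_k)$ has trace norm $O(2^{k(d+1-n)})$ and $\|P^n\Theta(\lambda-P)\|=O(\lambda^n)$. Their classical counterparts are negligible as well. Thus $\Tr\Theta(\lambda-P)=(V*\chi)(\lambda)+O(1+\lambda^{d-3/2})$. As $\chi$ is even, Lemma~\ref{lem:vol} gives $V*\chi=N_0+O(\lambda^{d-2}L)$.

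The same argument with $\phi$ in place of $\Theta$ gives $\Tr\phi(\lambda-P)=O(\lambda^{d-1}L)$. This bounds the number of eigenvalues in $[\lambda-1,\lambda]$, and \eqref{eq:local} follows.
\end{proof}

\section{Relation with the Return Times}\label{sec:ret}
Let $\vartheta\in(0,1/4)$ be a small constant, to be fixed in the next proof. A time $T\ge t_0$ is \emph{admissible} for $z\in\Sigma_\lambda$ if, for $I=[0,T]$ or for $I=[-T,0]$, the segment $\Phi^Iz$ is $\lambda^\vartheta$-tame and
\[
\dist(\Phi^tz,z)\ge\lambda^{-\vartheta}\qquad\text{for }t\in I,\ |t|\ge t_0/2.
\]
The time $t_0$ is always admissible. Tameness is automatic for $T\le\ep_0L$, if $\ep_0>0$ is small.

\begin{proposition}\label{prop:return}
There are $\vartheta$ and $C$ such that, for large $\lambda$ and every measurable function $\tau$ on $\Sigma_\lambda$ with $\tau(z)$ admissible for $z$,
\[
|N(\lambda)-N_0(\lambda)|\le C\lambda^{d-1}\int_{\Sigma_\lambda}\frac{d\mu_\lambda}{\tau}+C(1+\lambda^{d-3/2}).
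\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:smooth}, it suffices to estimate $\Tr F(\lambda-P)$. Constants $C$ in exponents will not depend on $\vartheta$. We call a number \emph{small} if it is $O(\lambda^{d-7/4+C\vartheta})$.

Put $\delta=\lambda^{-4\vartheta}$. Choose $O(\lambda^{C\vartheta})$ real functions $f_j$, supported in balls of radius $3\delta$ centred on $\Sigma_\lambda$, with $\|f_j\|_k=O(\delta^{-k})$. We require that $b_j=f_j^2$ satisfy $\sum b_j\le1$, with equality within distance $\delta$ of $\Sigma_\lambda$. Let $B_j=\Op(b_j)$.

Each seminorm of $f=(1-\sum b_j)/(p-\lambda)$ in $S^0$ is $O(\lambda^{-1+C\vartheta})$. By \eqref{eq:comp} and \eqref{eq:rem}, in operator norm,
\begin{equation}\label{eq:pos}
\begin{aligned}
I-\textstyle\sum B_j&=\Op(f)(P-\lambda)+O(\lambda^{-1+C\vartheta}),\\
B_j&=\Op(f_j)^2+O(\lambda^{-1+C\vartheta}).
\end{aligned}
\end{equation}
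The first line and \eqref{eq:local} show that $\Tr\big(F(\lambda-P)(I-\sum B_j)\big)$ is small.

In the $j$-th ball choose $z_j\in\Sigma_\lambda$ such that $T_j=\tau(z_j)$ is at least half the supremum of $\tau$ on that ball. Let $\tilde b_j$ be a cut-off at scale $\delta$, equal to one near $\supp b_j$ and supported within $10\delta$ of $z_j$. Consider $t_0/2\le|t|\le T_j$, with $t$ in the admissible direction. By Lemma~\ref{lem:tame}, the set $\Phi^t(\supp b_j)$ is disjoint from $\supp\tilde b_j$. Lemma~\ref{lem:egorov} and \eqref{eq:comp} then give
\begin{equation}\label{eq:noret}
w_{b_j}(t)=\Tr\big(\Op(\tilde b_j)U(t)B_j\big)+O(\lambda^{-2+C\vartheta})=O(\lambda^{-2+C\vartheta}).
\end{equation}
This holds for both signs of $t$, since $w_{b_j}(-t)=\overline{w_{b_j}(t)}$.

Put $\theta=T_j/t_0\ge1$. The function $F(\nu)-F(\theta\nu)$ has Fourier transform $(\hat\chi(t/\theta)-\hat\chi(t))/(it)$, which is supported in $t_0/2\le|t|\le T_j$. By \eqref{eq:noret}, we may therefore replace $F(\lambda-P)$ by $F(\theta(\lambda-P))$ in $\Tr(F(\lambda-P)B_j)$, with a small error. Next we use $|F|\le\phi$, the second line of \eqref{eq:pos}, and \eqref{eq:local}. Up to a small error, they give
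\[
\big|\Tr\big(F(\lambda-P)B_j\big)\big|\le\Tr\big(\phi(\theta(\lambda-P))B_j\big)=\frac1{2\pi\theta}\int e^{it\lambda}\hat\phi(t/\theta)\,w_{b_j}(t)\,dt.
\]
Here we may replace $w_{b_j}$ by $w_{b_j}^0$, again with a small error. This follows from Proposition~\ref{prop:short} with $\ep=1/4$ for $|t|\le t_0$, and from \eqref{eq:w0} and \eqref{eq:noret} for $t_0\le|t|\le T_j$. We are left with $(2\pi)^{-d}\int\phi(\theta(\lambda-p))\,b_j\,dz$.

The function $\nu\mapsto\int_{p=\nu}b_j\,dz/dp$ has Lipschitz constant $O(\lambda^{d-2+C\vartheta})$. Hence, up to a small error, the last expression is at most
\[
\frac{C\lambda^{d-1}}{T_j}\int_{\Sigma_\lambda}b_j\,d\mu_\lambda\le2C\lambda^{d-1}\int_{\Sigma_\lambda}\frac{b_j}\tau\,d\mu_\lambda.
\]
Sum over $j$, and choose $\vartheta$ so small that the total error is $O(\lambda^{d-3/2})$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}

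\subsection{Escape along the tube}

\begin{lemma}\label{lem:escape}
Assume \eqref{E}. If $r_0$ is large and $\ep_0$ is small, then $\ep_0L$ is admissible for every point of $\Sigma_\lambda$ outside
\[
\B_\lambda=\{r\le r_0\}\cup\{|v|<e^{-\vartheta r}\}.
\]
\end{lemma}
\begin{proof}
Let $z\notin\B_\lambda$ have depth $r$, and put $\delta=|v(z)|$. Since $r\le L/2$, we have $\delta\ge e^{-r/4}$ and $\delta\ge\lambda^{-\vartheta/2}\ge\lambda^{-1/8}$. We treat the case $s(z)\le L/2$, $v(z)>0$, and move forward in time. In the other cases one chooses in the same way the direction that leads away from the nearer cap.

For $0\le t\le\ep_0L$ we have $L-s(t)\ge3L/8$. Suppose that, up to some time in this range,
\begin{equation}\label{eq:boot}
v(t)\ge\delta/2,\qquad s(t)\ge r-2\max|u|-1+\delta t/4.
\end{equation}
Then the errors in \eqref{eq:flow} are $O(e^{-r-\delta t/4}+\lambda^{-3/8})$. By \eqref{E}, for large $r_0$ and $\lambda$,
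\[
\frac d{dt}(s+u)\ge\frac\delta4,\qquad|v(t)-v(0)|\le\frac{Ce^{-r}}\delta+CL\lambda^{-3/8}\le\frac\delta4.
\]
These inequalities improve \eqref{eq:boot} strictly, so they hold on all of $[0,\ep_0L]$. The first one gives $\dist(\Phi^tz,z)\ge c\delta\ge\lambda^{-\vartheta}$ for $t\ge t_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:flow} and Fubini's theorem,
\[
\mu_\lambda(\B_\lambda)\le C+\frac C\vartheta\int_{\Wc}\log_+\frac1{|v|}\,d\omega=O(1).
\]
Take $\tau=t_0$ on $\B_\lambda$ and $\tau=\ep_0L$ elsewhere. Since $\mu_\lambda(\Sigma_\lambda)=O(L)$, the integral in Proposition~\ref{prop:return} is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (i), $a=w_0^2\sigma/p_0$, and $\sigma/p_0$ is a first integral whose logarithm is integrable. Take $u=0$ and $v=(\min w_0^2)\,\sigma/p_0$. In case (ii), $\Wc$ is finite and $a=p_0/\sigma\ne0$, so we take $v=a$. Case (iii) follows from Lemma~\ref{lem:two}.
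\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Adding $\ep\sigma$ to $p_0$ replaces $a$ by $a+\ep$ and does not change the flow $\varphi^t$ of $\Hc$. By Fubini's theorem, $\log|\bar a+\ep|$ is integrable for almost every $\ep$. So the case $d\le2$ follows from Corollary~\ref{cor:main}.

In general, put $f_\omega(t)=t^{-1}\int_0^ta(\varphi^{t'}\omega)\,dt'$, which is uniformly Lipschitz in $t$. Let $\delta_n=e^{-\Gamma n}$, with $\Gamma$ large. Let $\mathcal R_n(\ep)$ be the set of $\omega$ such that, for some $t\in[1/n,n]$,
\[
\dist(\varphi^t\omega,\omega)<\delta_n\quad\text{and}\quad t\,|f_\omega(t)+\ep|<\delta_n.
\]
Fix $\omega$. If $|\Hc(\omega)|\le\delta_n^{1/2}$, then $f_\omega(t)=a(\omega)+O(e^{Cn}\delta_n^{1/2})$ for $t\le n$. Otherwise the flow has speed at least $\delta_n^{1/2}/2$ within distance $\delta_n$ of $\omega$. The times satisfying the first inequality are then covered by $O(n)$ intervals of length $O(\delta_n^{1/2})$. In both cases, the set of $\ep$ with $\omega\in\mathcal R_n(\ep)$ has measure $O(e^{Cn}\delta_n^{1/2})=O(e^{-n})$. Hence $\sum_n|\mathcal R_n(\ep)|<\infty$ for almost every $\ep$.

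Fix such an $\ep$ and an operator $P$ as in the statement. For $z=(s,\omega)$ of large depth $r$, put $n=\lfloor\kappa r\rfloor$, with $\kappa>0$ small. For $0\le t\le n$, Gronwall's inequality and \eqref{eq:flow} show that $\Phi^tz$ is within $Ce^{-r+Cn}\le\delta_n/4$ of $(s+t(f_\omega(t)+\ep),\varphi^t\omega)$. Also $\delta_n\ge\lambda^{-\vartheta/2}$ and $n\le\ep_0L$. Thus $n$ is admissible unless $\omega\in\mathcal R_n(\ep)$. Taking $\tau=n$ at these admissible points and $\tau=t_0$ elsewhere, we get
\[
\int_{\Sigma_\lambda}\frac{d\mu_\lambda}\tau\le C+C\int_1^L\frac{dr}r+C\sum_n|\mathcal R_n(\ep)|=O(\log L).\qedhere
\]
\end{proof}

\subsection{Scattering at the caps}
In the rest of this section we make the assumptions of Theorem~\ref{thm:four}, so that $a=v=\sigma/|\zeta|$. We realize $\W^\bullet$, $\bullet\in\{\psi,e\}$, as the level set $\{p_\bullet=1\}$, with flow $\Phi_\bullet^t$ and Liouville measure $\mu$. Here $p_\psi$ lives on $T^*X^\circ\setminus0$, and $p_e$ lives on $T^*(\RR\times Y)$ and is homogeneous under $(s,\zeta)\mapsto(s+c,e^c\zeta)$. The depth is $r=s$ on $\W^\psi$ and $r=-s$ on $\W^e$. At large depth $p_\bullet=p_0+O(e^{-r})$ with all derivatives, and \eqref{eq:flow} holds. We write $\Phi_0^t$ for the flow of $p_0$, the geodesic flow of $\RR\times Y$.

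We identify the halves $\{s\le L/2+1\}$ and $\{s\ge L/2-1\}$ of $\Sigma_\lambda$ with subsets of $\W^\psi$ and $\W^e$, by radial projection. Since $p$ is classical, the vector fields, the densities of the measures and the depths then agree up to $O(\lambda^{-1/2})$, the first two with all derivatives. (For the depths we stay on the corresponding side of $s=L/2$.)

\begin{lemma}\label{lem:scat}
The set of scattering points is open. Near it, the limits $\Omega_\pm=\lim_{t\to\pm\infty}\Phi_0^{-t}\Phi_\bullet^t$ are smooth symplectic maps with $p_0\circ\Omega_\pm=p_\bullet$ and $v\circ\Omega_\pm=v_\pm$. Locally uniformly in $C^1$,
\[
\Phi_\bullet^t=\Phi_0^t\,\Omega_\pm+O(e^{-c|t|}),\qquad t\to\pm\infty.
\]
If $r_0$ is large, almost every point with $r\ge r_0$ and $|v|\ge e^{-r/4}$ is scattering, with $|v_\pm|<1$.
\end{lemma}
\begin{proof}
On the faces, the argument of Lemma~\ref{lem:escape} works without a time limit. So a point with $r\ge r_0$ and $|v|\ge e^{-r/4}$ \emph{escapes} in the direction in which $r$ increases: $r$ grows linearly, and $v$ has a non-zero limit. Conversely, an escaping orbit eventually enters the interior of this region. This proves openness.

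The geodesic flow of $Y$ is periodic, so Jacobi fields on $\RR\times Y$ grow at most linearly. Hence all derivatives of $\Phi_0^t$ grow polynomially. For large $|t|$, the maps $\Phi_0^{-t}\Phi_\bullet^t$ evolve under the Hamiltonian $(p_\bullet-p_0)\circ\Phi_0^t$. Along escaping orbits, all derivatives of this Hamiltonian decay exponentially. This gives the assertions about $\Omega_\pm$. Since $\{|v|=1\}$ is a null set, so is $\{|v_\pm|=1\}$.

The set $\B=\{r\le r_0+2\}\cup\{|v|\le3e^{-r/4}\}$ has finite measure. Apply Poincar\'e recurrence to $\B$ and the time-one map. It shows that almost every orbit which visits $\B$ at arbitrarily large positive integer times also visits it at arbitrarily large negative ones. So almost every orbit that escapes backward avoids $\B$ at all large positive integer times. If $r$ is increasing at one of these times, the orbit escapes forward. Otherwise $r$ drops by at least $ce^{-r/4}$ in each unit of time from then on, which is impossible. The same argument applies with time reversed.
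\end{proof}

The main step in the proof of Theorem~\ref{thm:four} is the following.

\begin{proposition}\label{prop:long}
For every $R\ge1$, the set of points of $\Sigma_\lambda$ for which $RL$ is not admissible has measure $o(L)$.
\end{proposition}
\begin{proof}
\emph{Step 1: good arcs.} Fix a small $\ep>0$, and choose $r_1\ge r_0$ with $e^{-r_1/4}\le\ep/2$. Let $\mathcal A\subset\W^\psi\sqcup\W^e$ be given by $r_1\le r\le r_1+2$ and $|v|\ge\ep/2$. By Lemma~\ref{lem:scat} and \eqref{N}, there is a compact set $\K=\K'\sqcup\K''\subset\mathcal A$ of scattering points with $|v_\pm|<1$ and $\mu(\mathcal A\setminus\K)\le\ep^2$. Here $\K'$ and $\K''$ are compact, $\{v_+,v_-\}\ne0$ on $\K'$, and $dv_+\wedge dv_-=0$ on $\K''$.

A \emph{good arc} is a piece of an orbit in $\Sigma_\lambda$ that joins two consecutive crossings of the middle $\{s=L/2\}$ and meets $\K$. By Lemma~\ref{lem:scat}, the orbits of $\Phi_\bullet$ through $\K$ reach depth $L/2$ in both directions at times comparable to $L$, and they are $O(L^2)$-tame. By variation of constants, as in Lemma~\ref{lem:tame}, the flow $\Phi$ follows $\Phi_\bullet$ along them up to $O(\lambda^{-1/3})$ in $C^1$. Therefore every point of $\K$ lies on a good arc. Good arcs are $O(L^2)$-tame, and $|v|$ is bounded below on them at large depth. The constants in these statements depend on $\K$.

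Let $\E$ be the union of the good arcs. We claim that, for large $\lambda$,
\begin{equation}\label{eq:E}
\mu_\lambda(\Sigma_\lambda\setminus\E)\le C\ep L,
\end{equation}
with $C$ independent of $\ep$. The points with $r\le r_1+3$ or $|v|<\ep$ have measure $O(r_1+\ep L)$. Any other point moves, in one time direction, monotonically to depth $r_1$ within time $CL/\ep$. On the way, $v$ changes by $O(e^{-r_1}/\ep)$, which is less than $\ep/2$. If the point is not in $\E$, its orbit thus spends at least unit time in $\mathcal A\setminus\K$. By invariance of $\mu_\lambda$, such points have measure at most $C(L/\ep)\ep^2$. This proves \eqref{eq:E}.

Let $\G$ be the set of $z$ with $|s(z)-L/2|\ge1$ and $\Phi^{[0,RL]}z\subset\E$. An orbit can leave $\E$ only at the end of a good arc. By \eqref{eq:flow}, it then moves away from the middle for a time at least $L/4$, and during this time it is outside $\E$. Invariance of the measure and \eqref{eq:E} give
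\begin{equation}\label{eq:G}
\mu_\lambda(\Sigma_\lambda\setminus\G)\le CR\ep L.
\end{equation}
From now on, constants may depend on $\K$ and $R$. For $z\in\G$, the segment $\Phi^{[0,RL]}z$ meets a bounded number of good arcs, so it is $L^C$-tame.

\emph{Step 2: the shear does not cancel.} We consider tangent vectors to the energy surface modulo the flow direction. Let $z_1,\dots,z_{n+1}\in\K$ lie on consecutive good arcs of one orbit, where $n\ge1$ is bounded. Write $z_{j+1}=\Phi^{t_j}z_j$, so that $t_j\asymp L$, and let $\mathcal M_j$ be the map induced by $d\Phi^{t_j}(z_j)$. We show that
\begin{equation}\label{eq:grow}
\|\mathcal M_n\cdots\mathcal M_1\|\ge cL.
\end{equation}

The flow $\Phi_0^t$ is the composition of the commuting flows of $\sigma$ and $|\eta|$, for the times $t\sigma/p_0$ and $t|\eta|/p_0$. Both have bounded differentials away from $\eta=0$, the second because it is periodic. On $\{p_0=1\}$ we have $|\eta|\,d|\eta|=-\sigma\,d\sigma$ and $H_{p_0}=\sigma H_\sigma+|\eta|H_{|\eta|}$. Therefore, modulo the flow direction and for $|v|\le1-c$,
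\[
d\Phi_0^t\,J=\frac{t}{1-v^2}\,dv(J)\,H_v+O(|J|).
\]
Moreover, $d\Phi_0^t$ preserves $dv$ and $H_v$. By Step~1 and Lemma~\ref{lem:scat},
\[
\mathcal M_j=d\Omega_-(z_{j+1})^{-1}\,d\Phi_0^{t_j}\,d\Omega_+(z_j)+O(\lambda^{-c}).
\]
Put $\alpha_j^\pm=dv_\pm(z_j)$ and $e_j^\pm=H_{v_\pm}(z_j)$. Their norms are comparable to one, because $|v_\pm|<1$ on $\K$. We obtain, with \emph{positive} numbers $\ell_j\asymp L$,
\begin{equation}\label{eq:M}
\begin{aligned}
\mathcal M_jJ&=\ell_j\,\alpha_j^+(J)\,e_{j+1}^-+O(|J|),\\
\mathcal M_je_j^+&=e_{j+1}^-+O(\lambda^{-c}),\\
\alpha_{j+1}^-(\mathcal M_jJ)&=\alpha_j^+(J)+O(\lambda^{-c}|J|).
\end{aligned}
\end{equation}

Choose a bounded vector $J_1$ with $\alpha_1^+(J_1)=1$. Put $J_{j+1}=\mathcal M_jJ_j$ and $A_j=\alpha_j^+(J_j)$. We prove by induction that there are numbers $\beta_j$ with
\begin{equation}\label{eq:ind}
J_j=\beta_je_j^++O(|A_j|),\qquad\beta_jA_j\ge0,\qquad|\beta_j|\le CL|A_j|,\qquad|A_j|\ge c.
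\end{equation}
For $j=1$ take $\beta_1=0$. Assume \eqref{eq:ind} for some $j$. Since $\alpha_j^+(e_j^+)=0$, the relations \eqref{eq:M} give
\[
J_{j+1}=(\beta_j+\ell_jA_j)\,e_{j+1}^-+O(|A_j|).
\]
The two terms of the coefficient have the same sign, so $|J_{j+1}|\asymp L|A_j|$. There are two cases.

If $z_{j+1}\in\K'$, then $|\alpha_{j+1}^+(e_{j+1}^-)|\ge c$. Hence $|A_{j+1}|\asymp|J_{j+1}|$, and we take $\beta_{j+1}=0$.

If $z_{j+1}\in\K''$, then $\alpha_{j+1}^+=\kappa\alpha_{j+1}^-$ and $e_{j+1}^+=\kappa e_{j+1}^-$, with $|\kappa|\asymp1$. The last line of \eqref{eq:M} gives $A_{j+1}=\kappa A_j(1+o(1))$, and we take $\beta_{j+1}=(\beta_j+\ell_jA_j)/\kappa$.

In both cases \eqref{eq:ind} holds for $j+1$. In particular $|J_{n+1}|\ge cL$, which is \eqref{eq:grow}.

\emph{Step 3: near returns are rare.} Suppose that $z\in\G$ has a \emph{near return}, that is, $\dist(\Phi^tz,z)<\lambda^{-\vartheta}$ for some $t\in[t_0/2,RL]$. Let $z_1=\Phi^{t'}z\in\K$ lie on the arc of $z$. By Lemma~\ref{lem:tame}, the orbit of $\Phi^tz$ stays within $L^C\lambda^{-\vartheta}$ of that of $z$ up to time $t'$. In particular it does not cross the middle. So $\Phi^tz_1$ lies on the good arc of $\Phi^tz$, within $L^C\lambda^{-\vartheta}$ of $z_1$. As its depth is bounded, it is a bounded time away from a point $z_{n+1}\in\K$ of that arc.

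For large $\lambda$, this arc is not the arc of $z_1$. Otherwise $t$ would be bounded, and by compactness $\K$ would contain a periodic point of $\Phi_\bullet$. Thus $n\ge1$, and by \eqref{eq:grow} the map induced by $d\Phi^t(z_1)$ has norm at least $cL$. On the other hand,
\[
d\Phi^t(z_1)=d\Phi^{t'}(\Phi^tz)\,d\Phi^t(z)\,d\Phi^{t'}(z)^{-1}.
\]
Here $d\Phi^{t'}(z)$ and its inverse are $O(L^C)$, and $d\Phi^{t'}(\Phi^tz)=d\Phi^{t'}(z)+O(L^C\lambda^{-\vartheta})$. Hence the map induced by $d\Phi^t(z)$ differs from the identity by at least $L^{-C}$.

Let $\pi$ denote the transversal coordinates of a flow box at $z$, and put $Q=\pi\circ\Phi^t-\pi$. We have shown that $|dQ(z)|\ge L^{-C}$. By Lemma~\ref{lem:tame}, the second derivatives of $Q$ are $O(L^C)$ on a ball of radius $L^{-C}$ about $z$. So on a ball of radius $2L^{-C_1}$, with $C_1$ large, some partial derivative of some component of $Q$ has modulus at least $cL^{-C}$. A point of this ball with a near return at a time within a small fixed distance of $t$ satisfies $|Q|\le C\lambda^{-\vartheta}$. By Fubini's theorem, such points have measure $O(L^C\lambda^{-\vartheta})$.

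Cover $\Sigma_\lambda$ by $O(L^C)$ balls of radius $L^{-C_1}$, and $[0,RL]$ by $O(L)$ short intervals. Apply the last estimate to each pair of a ball and an interval in which a point of $\G$ has a near return. It follows that the points of $\G$ with a near return have measure $o(1)$. For all other points of $\G$, the time $RL$ is admissible. Since $\ep$ is arbitrary, \eqref{eq:G} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Fix large numbers $R$, $r_2$ and $T$. The points of the faces with $r\le r_2+1$ that have a period in $[t_0/2,T]$ form a compact null set. Choose an open neighbourhood of it of measure at most $1/T$. For large $\lambda$, the time $T$ is admissible for the points of depth at most $r_2$ outside this neighbourhood. We put $\tau=T$ at these points, and $\tau=t_0$ at the other points of depth at most $r_2$.

At depth greater than $r_2$, put $\tau=RL$ where this is admissible. At the remaining points, put $\tau=\ep_0L$ outside $\B_\lambda$ and $\tau=t_0$ in $\B_\lambda$. The set $\B_\lambda\cap\{r>r_2\}$ has measure $O(e^{-\vartheta r_2})$. By Proposition~\ref{prop:long},
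\[
\limsup_{\lambda\to\infty}\int_{\Sigma_\lambda}\frac{d\mu_\lambda}\tau\le C\Big(\frac{r_2}T+e^{-\vartheta r_2}+\frac1R\Big).
\]
Let $T\to\infty$, and then $r_2,R\to\infty$. The theorem follows from Proposition~\ref{prop:return}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The model operator}
\begin{proof}[Proof of Theorem~\ref{thm:model}]
The two operators have the same eigenvalues as their self-adjoint conjugates $\ang x^{1/2}\ang D\ang x^{1/2}$ and $\ang x(1-\Delta)\ang x$. By \eqref{eq:comp}, we may take $p=\ang x\ang\xi$ in both cases. Then $p_0=|\zeta|$, $p_\psi=\ang x|\xi|$ and $p_e=|x|\ang\xi$. Since
\[
H_{p_\psi}(x\cdot\xi)=\frac{|\xi|}{\ang x}>0,\qquad H_{p_e}(x\cdot\xi)=-\frac{|x|}{\ang\xi}<0,
\]
the faces contain no periodic orbits. Condition \eqref{N} holds by Remark~\ref{rem:N}. So Theorem~\ref{thm:four} applies if $d\ge2$, and Corollary~\ref{cor:main} applies if $d=1$.

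To compute $N_0$ we use the Mellin transform
\[
\int_1^\infty\lambda^{-z-1}V(\lambda)\,d\lambda=\frac{(2\pi)^{-d}}z\Big(\int_{\RR^d}\ang x^{-z}dx\Big)^2=\frac{\Gamma(\frac{z-d}2)^2}{2^d\,z\,\Gamma(\frac z2)^2}.
\]
It is regular at $z=d-1$, so $\gamma_0=\gamma_{-1}=0$. Its polar part at $z=d$ is $\gamma_2(z-d)^{-2}+\gamma_1(z-d)^{-1}$. This gives
\[
\gamma_2=\frac{\vol(\mathbb S^{d-1})^2}{d\,(2\pi)^d},\qquad\gamma_1=-\gamma_2\Big(\Psi\big(\tfrac d2\big)+\gamma+\frac1d\Big).\qedhere
\]
\end{proof}

\begin{remark}
This value of $\gamma_1$ agrees with the one printed in the arXiv version of \cite{CoDo21} only for $d=2$. For $d=1$ it is $\frac2\pi(2\log2-1)$, as a direct computation of the area of $\{\ang x\ang\xi<\lambda\}$ confirms.
\end{remark}

\subsection{Operators with eigenvalue clusters}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\mathcal L=-\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2$, whose spectrum consists of the numbers $l(l+d-2)$, $l=0,1,\dots$ Put $\Lambda=\ang x\ang\xi$ and $\varsigma=x\cdot\xi/(|x||\xi|)$. For $\beta<\infty$, let $f(\varsigma)=\exp(-|\varsigma|^{-\beta})$. For $\beta=\infty$, let $f$ be smooth and even, with values in $[0,1]$, and vanishing exactly on $[-\frac12,\frac12]$.

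Let $\theta$ be a radial cut-off, equal to $0$ on $|x|\le1$ and to $1$ on $|x|\ge2$. In case (ii) put $\theta_1=\theta$. In case (i) take $\beta=\infty$, and let $\theta_1$ be a radial cut-off supported in $1\le|x|\le4$ and equal to $1$ on $2\le|x|\le3$. Define
\begin{gather*}
h=1-\theta_1(x)\theta(\xi)(1-f(\varsigma)),\qquad k=h\,(\Lambda^2-|x\wedge\xi|^2),\\
P=\mathcal L+k^w+C_0.
\end{gather*}
The symbol $(1-h)|x\wedge\xi|^2+h\Lambda^2$ is classical and comparable to $\Lambda^2$. So $P$ is elliptic, and it is positive for large $C_0$.

In case (i), $p_0=|\zeta|$. In case (ii), $p_0^2=|\eta|^2+f(\varsigma)\sigma^2$, and
\[
a=\frac{|\zeta|}{2p_0}\big(2\varsigma f(\varsigma)+\varsigma^2(1-\varsigma^2)f'(\varsigma)\big).
\]
This is a function of the first integral $\varsigma$. For $\beta<\infty$ it vanishes only at $\varsigma=0$, and $|\log|a||\asymp|\varsigma|^{-\beta}$ near that point. So $u=0$ and $v=a$ give the last assertion of (ii).

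Put $\kappa=(A\log\lambda)^{-1/\beta}$ with $A$ large if $\beta<\infty$, and $\kappa=1/4$ if $\beta=\infty$. Choose a rotation invariant symbol $0\le e\le1$, supported where $\theta_1(x)\theta(\xi)=1$, $|\varsigma|\le\kappa$ and $\Lambda\asymp\lambda$, with $\|e\|_n=O(L^n)$. A product of cut-offs achieves
\[
\int e^2\,dz\asymp\lambda\,\mathcal V,\qquad\mathcal V=\begin{cases}\lambda^{d-1}&\text{in case (i)},\\ \lambda^{d-1}L^{1-1/\beta}&\text{in case (ii)}.\end{cases}
\]
The operator $E=e^w$ commutes with $\mathcal L$, and its Hilbert--Schmidt norm satisfies $\|E\|_{HS}^2\asymp\lambda\mathcal V$. By \eqref{eq:rem}, we have $\|EP\|_{HS}\le C\lambda^2\|E\|_{HS}$. Also $4-E^2=\Op(\sqrt{4-e^2})^2+o(1)$ in norm, so $\|E\|\le3$. On $\supp e$, each derivative of $k$ is $O(\lambda^{2-A/2})$, or zero if $\beta=\infty$. Hence $\|Ek^w\|_{HS}\le1$ if $A$ is large.

Let $\psi_j$ be orthonormal eigenfunctions of $P$. Then
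\[
(\mathcal L+C_0-\lambda_j)E\psi_j=-Ek^w\psi_j.
\]
So the eigenvalues at distance at least one from the spectrum of $\mathcal L+C_0$ contribute at most one to $\sum\|E\psi_j\|^2=\|E\|_{HS}^2$. The eigenvalues above $C_1\lambda^2$ contribute at most $(C_1\lambda^2)^{-2}\|EP\|_{HS}^2$, which is a quarter of the sum or less if $C_1$ is large. Therefore at least $c\lambda\mathcal V$ eigenvalues lie below $C_1\lambda^2$ and within distance one of the spectrum of $\mathcal L+C_0$.

That spectrum has only $O(\lambda)$ points in this range. Hence some interval of length two below $C_1\lambda^2+2$ contains at least $c\mathcal V$ eigenvalues. On this interval $N_0$ varies by $O(\lambda^{d-2}L)$. So $|N-N_0|\ge c'\mathcal V$ at one of its endpoints. These endpoints tend to infinity with $\lambda$, because $\mathcal V$ does. This proves both lower bounds.
\end{proof}

\appendix
\section{The corner flow in dimension two}\label{app}
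For $d=2$ the corner is a closed surface, on which $\varsigma=\sigma/p_0$ is a first integral of $\Hc$. The zeros of $\Hc$ and the critical points of $\varsigma$ are both characterized by $dp_0=a\,d\sigma$. At such points Euler's identity gives $\varsigma a=1$. In particular, $0$ is a regular value of $\varsigma$, so there is always an open set of closed orbits.

\begin{lemma}\label{lem:two}
Let $d=2$. If $\log|\bar a|\in L^1(\Wc)$, then \eqref{E} holds. This is the case whenever $p_0$ is real analytic.
\end{lemma}
\begin{proof}
The union $O$ of the non-constant closed orbits is open, and $K=\Wc\setminus O$ is compact and invariant. Near a regular point, a level set of $\varsigma$ is a single arc. So a recurrent regular point is periodic, and every invariant probability measure on $K$ is carried by the zeros of $\Hc$. The time averages of $\varsigma a$ therefore converge to $1$ uniformly on $K$. A finite time average of $a$ has the form $a+\Hc u_0$. Hence we can choose $u_0$ such that $\varsigma\,(a+\Hc u_0)>1/2$ on a neighbourhood $O'$ of $K$.

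On $O$, the period and $\bar a$ are smooth, and $\bar a=a+\Hc u_1$ with $u_1\in C^\infty(O)$. Choose an invariant cut-off $\chi\in C_c^\infty(O)$, equal to one on every orbit that leaves $O'$. On the invariant set $\{\chi<1\}$, averaging gives $\varsigma\bar a\ge1/2$. Put
\[
u=\chi u_1+(1-\chi)u_0,\qquad v=\kappa\big(\chi\bar a+(1-\chi)\varsigma\big).
\]
Then $\Hc v=0$. Where $\chi=1$, we have $a+\Hc u=\bar a=v/\kappa$. Elsewhere $a+\Hc u$ and $v/\kappa$ have the sign of $\varsigma$ and are bounded away from zero. So $v(a+\Hc u)\ge v^2$ for small $\kappa>0$. Since $|v|\asymp|\bar a|$, this proves \eqref{E}.

If $p_0$ is analytic, then $\bar a$ is analytic on $O$. The set $K$ meets each component of $\Wc$, at a maximum of $\varsigma$. So each component of $O$ accumulates at $K$, and near $K$ we have $\varsigma\bar a\ge1/2$. Thus $\bar a$ does not vanish identically on any component of $O$, and $\log|\bar a|$ is integrable on the compact set $\supp\chi$. Outside this set it is bounded.
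\end{proof}

\begin{thebibliography}{99}

\bibitem{BaCo11} U.~Battisti and S.~Coriasco, \emph{Wodzicki residue for operators on manifolds with cylindrical ends}, Ann. Global Anal. Geom. \textbf{40} (2011), 223--249.

\bibitem{Be77} P.~H. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. \textbf{155} (1977), 249--276.

\bibitem{CaGa23} Y.~Canzani and J.~Galkowski, \emph{Weyl remainders: an application of geodesic beams}, Invent. Math. \textbf{232} (2023), 1195--1272.

\bibitem{ChUr21} T.~J. Christiansen and A.~Uribe, \emph{The semiclassical structure of the scattering matrix for a manifold with infinite cylindrical end}, arXiv:2112.12007.

\bibitem{Cordes} H.~O. Cordes, \emph{The technique of pseudodifferential operators}, Cambridge University Press, 1995.

\bibitem{CoDo21} S.~Coriasco and M.~Doll, \emph{Weyl law on asymptotically Euclidean manifolds}, Ann. Henri Poincar\'e \textbf{22} (2021), 447--486; arXiv:1912.13402.

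\bibitem{CoMa13} S.~Coriasco and L.~Maniccia, \emph{On the spectral asymptotics of operators on manifolds with ends}, Abstr. Appl. Anal. (2013), Art. ID 909782.

\bibitem{DuGu75} J.~J. Duistermaat and V.~W. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem{Ho68} L.~H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. \textbf{121} (1968), 193--218.

\bibitem{Iv16} V.~Ivrii, \emph{100 years of Weyl's law}, Bull. Math. Sci. \textbf{6} (2016), 379--452.

\bibitem{MaPa02} L.~Maniccia and P.~Panarese, \emph{Eigenvalue asymptotics for a class of md-elliptic $\psi$do's on manifolds with cylindrical exits}, Ann. Mat. Pura Appl. \textbf{181} (2002), 283--308.

\bibitem{MaScSe06} L.~Maniccia, E.~Schrohe, and J.~Seiler, \emph{Complex powers of classical SG-pseudodifferential operators}, Ann. Univ. Ferrara \textbf{52} (2006), 353--369.

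\bibitem{Me92} R.~B. Melrose, \emph{Calculus of conormal distributions on manifolds with corners}, Internat. Math. Res. Notices (1992), no.~3, 51--61.

\bibitem{Me94} R.~B. Melrose, \emph{Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces}, Spectral and scattering theory (Sanda, 1992), Dekker, 1994, 85--130.

\bibitem{SaVa97} Yu.~Safarov and D.~Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, American Mathematical Society, 1997.

\bibitem{Sc87} E.~Schrohe, \emph{Spaces of weighted symbols and weighted Sobolev spaces on manifolds}, Lecture Notes in Math. \textbf{1256}, Springer, 1987, 360--377.

\bibitem{Sc88} E.~Schrohe, \emph{Complex powers on noncompact manifolds and manifolds with singularities}, Math. Ann. \textbf{281} (1988), 393--409.

\bibitem{Vo90} A.~V. Volovoy, \emph{Improved two-term asymptotics for the eigenvalue distribution function of an elliptic operator on a compact manifold}, Comm. Partial Differential Equations \textbf{15} (1990), 1509--1563.

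\end{thebibliography}

\end{document}
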